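# A uniform asymptotic formula for the bifurcation boundary of the perturbed Painlevé-2 equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a soft loss of stability, a typical solution of the perturbed Painlevé-2 equation follows one of two branches. The bifurcation boundary separates the initial data of these two outcomes. For a dissipative perturbation we prove that the boundary is a single analytic curve. We obtain one formula for it, with an error bound uniform in the amplitude and in the distance from the bifurcation point. For a class of polynomial perturbations we correct the known modulation equations and justify them with an explicit error bound.

## 1. Introduction

The subject of this paper is the equation
$$
u''=xu-2u^3-\varepsilon f(u,u',x),\qquad \varepsilon\ge0. \tag{1}
$$
Its zero solution loses stability near $x=0$, and a typical solution is then captured near one of the branches $\pm\sqrt{x/2}$. The initial data that lead to neither branch form the bifurcation boundary.

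The Painlevé-2 equation describes the transition layer in slow passage through a pitchfork [1]. Marée [2] combined it with averaging and matching to predict the branch. Kristiansen [3] used it rigorously for Hamiltonian systems. Goh, Kaper and Scheel [4] studied fronts of the damped equation with the opposite sign of the cubic term.

Solutions of large amplitude cross a well-developed separatrix instead. The phase at such a crossing was found for Hamiltonian systems in [5, 6]. With dissipation it was derived formally by Bourland and Haberman [7], who counted the turns by their energy losses. Neishtadt and Okunev [8] proved a general formula with error $O(\mu^{1/3}|\log\mu|^{1/3})$ in the adiabatic parameter $\mu$. These results require a non-degenerate saddle and a bounded range of slow time.

For $\varepsilon=0$ we use the following theorem of Its and Kapaev [9]; see also [10, §32.11(ii)]. Every nonzero real solution has parameters $\alpha>0$ and $\phi$ such that
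$$
u=\alpha r^{-1/4}\sin\left(\tfrac23r^{3/2}+\tfrac34\alpha^2\log r+\phi\right)+o(r^{-1/4}),\qquad r=-x\to\infty. \tag{2}
$$
Put
$$
\Phi(\alpha)=\tfrac32\alpha^2\log2-\tfrac\pi4-\arg\Gamma(i\alpha^2/2), \tag{3}
$$
where the argument is continuous and $\arg\Gamma(i0+)=-\pi/2$. If $\sin(\phi-\Phi(\alpha))=0$, then $u\sim k\operatorname{Ai}(x)$ as $x\to+\infty$. Otherwise $u\mp\sqrt{x/2}\to0$, and the branch has the sign of $\sin(\phi-\Phi(\alpha))$.

The closest work is that of Kiselev [11]. He derived formal modulation equations for $\alpha$ and $\phi$ in the variable $\varepsilon x$, and used them to deform the spiral $\phi=\Phi(\alpha)$. The result was compared with computations for $f=u'$ and $f=u(u')^2$, without an error estimate.

## 2. Motivation and main results

Modulation of (2) is a weakly nonlinear approximation. For $f=u'$ its expansion parameter is $\alpha^2e^{\varepsilon r}r^{-3/2}$, where $\alpha$ is the amplitude parameter near $x=0$. This is not small on the outer turns of the spiral. Even for fixed $\alpha$, it ceases to be small when $\varepsilon r$ is of order $\log(1/\varepsilon)$.

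Our goal is a proved formula that has neither restriction. We begin with the weakly nonlinear range, where a general perturbation can be treated.

### Polynomial perturbations

Let $f$ be a real polynomial whose monomials $x^mu^j(u')^l$ satisfy
$$
j+l\ge1,\qquad 4m+l-j\le1 .
$$
Both examples of [11] are of this kind. Write the data on the section $x=-r$ as
$$
u=\alpha r^{-1/4}\sin\theta,\qquad u'=-\alpha r^{1/4}\cos\theta. \tag{4}
$$
Put $g(\alpha,\theta,y)=\alpha^{-1}y^{-1/4}f(\alpha y^{-1/4}\sin\theta,-\alpha y^{1/4}\cos\theta,-y)$, and let $\langle\cdot\rangle$ denote the mean over $\theta$. The modulation equations are
$$
\frac{d\alpha}{dy}=-\varepsilon\alpha\langle g\cos\theta\rangle,\qquad
\frac{d\psi}{dy}=\frac{3\alpha^2}{4y}+\varepsilon\langle g\sin\theta\rangle . \tag{5}
$$
Solve them on $1\le y\le r$ with $\alpha(r)=\alpha$ and $\psi(r)=\theta-\frac23r^{3/2}$. Set
$$
\Theta=\psi(1)-\Phi(\alpha(1)),\qquad E=\tfrac12\left((u')^2-xu^2+u^4\right).
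$$
The inequality $E<0$ means that the solution lies in one of the two potential wells.

**Theorem 1.** Fix $f$, $T>0$ and $0<\alpha_-<\alpha_+$. There are $C,\kappa>0$ with the following property for small $\varepsilon>0$. Let $2\le r\le T/\varepsilon$, let $\alpha_-\le\alpha(y)\le\alpha_+$ on $[1,r]$, and let
$$
|\sin\Theta|>C(\varepsilon+r^{-3/2})\log r. \tag{6}
$$
Then $E<0$ and $\operatorname{sgn}u=\operatorname{sgn}\sin\Theta$ for $2\log(1/\varepsilon)\le x\le\varepsilon^{-\kappa}$.

### The dissipative perturbation

For $f=u'$ put $t=x+\varepsilon^2/4$ and $w=e^{\varepsilon t/2}u$. Then
$$
w''=tw-2e^{-\varepsilon t}w^3,\qquad H=\tfrac12\left((w')^2-tw^2+e^{-\varepsilon t}w^4\right), \tag{7}
$$
and the energy $H$ is non-increasing.

**Theorem 2.** Let $f=u'$ and $\varepsilon\ge0$. Every real solution is global. As $x\to+\infty$, either $u\mp\sqrt{x/2}\to0$, or $w/\operatorname{Ai}(t)\to k\in\mathbb R$. On each section $x=\mathrm{const}$, the solutions of the second kind form a properly embedded analytic curve parametrized by $k$. The basins of the two branches are exactly the two components of its complement.

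For $H>0$ define $\lambda,P,Q$, a sign $\varkappa=\pm1$ and an angle $0\le\vartheta<\pi$ by
$$
\begin{gathered}
\lambda=(t^2+8e^{-\varepsilon t}H)^{1/4},\qquad P=\tfrac12(\lambda^2+t),\qquad Q=\tfrac12(\lambda^2-t),\\
s=\sin\vartheta,\qquad \Omega=\sqrt{Ps^2+Q},\qquad u=\varkappa\sqrt P\,s,\qquad u'+\tfrac\varepsilon2u=\varkappa\sqrt P\,\Omega\cos\vartheta .
\end{gathered}\tag{8}
$$
The half-period and the action of the frozen equation are
$$
\tau(t,H)=\int_0^\pi\frac{d\vartheta}{\Omega},\qquad
G(t,H)=\pi J=e^{\varepsilon t}P\int_0^\pi\Omega\cos^2\vartheta\,d\vartheta. \tag{9}
$$
The level curve $H(y)$ of $G$ through $(t,H)$ reaches $H=0$ at the time $t_*>0$ given by $\frac23t_*^{3/2}e^{\varepsilon t_*}=G$. The number of half-turns remaining along this curve is
$$
N(t,H)=\int_t^{t_*}\frac{dy}{\tau(y,H(y))}. \tag{10}
$$
We refer the data to the preceding zero of $u$ by setting
$$
\hat t=t-\int_0^\vartheta\frac{d\vartheta}{\Omega},\qquad
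\hat H=H+\int_0^\vartheta\frac{Hs^2(1+\varepsilon Ps^2)}{Q\Omega}\,d\vartheta, \tag{11}
$$
with $t$ and $H$ frozen in the integrands. Finally, put
$$
\Psi=\pi N(\hat t,\hat H)+\rho(J),\qquad \rho(J)=J\log J-J-\tfrac\pi4-\arg\Gamma(iJ). \tag{12}
$$
By Stirling's formula, $\rho(J)=O(1/J)$ as $J\to\infty$. Also $J\rho'(J)$ is bounded on $(0,\infty)$.

**Theorem 3.** There are absolute constants $C,\gamma>0$ with the following property. Let $f=u'$ and $0\le\varepsilon\le1$, and take any nonzero data on any section $t\le0$. If $|\sin\Psi|>\Delta$, where
$$
\Delta=C\left(\varepsilon^\gamma+\lambda^{-3}\log(2+\lambda)\right),
$$
then the solution tends to the branch $\varkappa\operatorname{sgn}(\sin\Psi)\sqrt{x/2}$. The same holds with either of the following values of $\Delta$:

- **(a)** $\Delta=C\delta_*\log^2(2+1/\delta_*)$, where $\delta_*=t_*^{-3/2}+\varepsilon t_*^{-1/2}$;
- **(b)** $\Delta=C(J_0)\left(\varepsilon\log(2/\varepsilon)+\lambda^{-3}\log(2+\lambda)\right)$, provided $J\le J_0$.

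Thus the boundary is given by $\Psi\in\pi\mathbb Z$ up to $O(\Delta)$. Since $\lambda^{-3}\le|t|^{-3/2}$, the first bound holds on the whole phase plane and does not deteriorate as $x\to-\infty$. Bound (a) tends to zero on the outer turns even when $\varepsilon$ is not small.

Below, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means that both $a\lesssim b$ and $b\lesssim a$.

## 3. Perturbation theory with an error bound

In Sections 3 and 4 the constants may depend on $f$, $T$ and $\alpha_+$. In the proof of Theorem 1 they may also depend on $\alpha_-$.

**Lemma 1.** There is $r_1$, independent of $\varepsilon$, with the following property for small $\varepsilon\ge0$. Let $r\ge r_1$, $\varepsilon r\le T$, and $0<\alpha(y)\le\alpha_+$ on $[1,r]$. Continue the solution of (1) to $x=-r_1$. Let $\tilde\alpha,\tilde\phi$ be the parameters (2) of the unperturbed solution through the point reached. Then
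$$
\log\tilde\alpha=\log\alpha(1)+O(\varepsilon+r^{-3/2}),\qquad
\tilde\phi=\psi(1)+O\big((\varepsilon+r^{-3/2})\log r\big).
$$
On the section $x=-r_1$, the functions $\log\tilde\alpha$ and $\tilde\phi$ are Lipschitz in $(\log\alpha,\theta)$ for $\alpha\le 3\alpha_+$.

*Proof.* Use (4) on every section $x=-y$, and put $\ell=\log\alpha$. With a dot denoting $d/dy$, equation (1) becomes
$$
\begin{aligned}
\dot\ell&=-y^{-1}\left(\tfrac14\cos2\theta+2\alpha^2\sin^3\theta\cos\theta\right)-\varepsilon g\cos\theta,\\
\dot\theta&=\sqrt y+y^{-1}\left(\tfrac14\sin2\theta+2\alpha^2\sin^4\theta\right)+\varepsilon g\sin\theta .
\end{aligned}\tag{13}
$$
By the assumption on $f$, the function $g$ is a polynomial in $\alpha$, $\sin\theta$, $\cos\theta$ and $y^{-1/4}$. The estimates below are therefore uniform as $\alpha\to0$.

First let $\varepsilon=0$. Subtract from $\ell$ and $\theta$ the $\theta$-primitives of the oscillating terms, divided by $\sqrt y$. This change is $O(y^{-3/2})$, and the new variables satisfy
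$$
\dot\ell_1=O(y^{-5/2}),\qquad \dot\theta_1=\sqrt y+\frac{3\alpha_1^2}{4y}+O(y^{-5/2}),\qquad \alpha_1=e^{\ell_1}.
$$
The first derivatives of the remainders obey the same bounds. The variational equations then show that the derivative of the flow from $y_0\ge r_1$ to $y\ge y_0$ is $O(1+\log(y/y_0))$.

To a point of the section $y_0$ attach $\tilde\ell=\log\tilde\alpha$ and $\tilde\theta=\frac23y_0^{3/2}+\frac34\tilde\alpha^2\log y_0+\tilde\phi$. Then
$$
\tilde\ell-\ell_1=\int_{y_0}^\infty O(y^{-5/2})\,dy,\qquad
\tilde\theta-\theta_1=\int_{y_0}^\infty\left(\frac{3(\alpha_1^2(y)-\tilde\alpha^2)}{4y}+O(y^{-5/2})\right)dy .
$$
Differentiating under the integrals shows that $(\ell,\theta)\mapsto(\tilde\ell,\tilde\theta)$ differs from the identity by $O(y_0^{-3/2})$ in $C^1$. This gives the Lipschitz property.

Now let $\varepsilon>0$. The new variables solve the unperturbed problem exactly, so (13) becomes
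$$
\dot{\tilde\ell}=-\varepsilon g\cos\tilde\theta+O(\varepsilon y^{-3/2}),\qquad
\dot{\tilde\theta}=\sqrt y+\frac{3\tilde\alpha^2}{4y}+\varepsilon g\sin\tilde\theta+O(\varepsilon y^{-3/2}),
$$
with $g=g(\tilde\alpha,\tilde\theta,y)$. A second averaging change, of size $O(\varepsilon y^{-1/2})$, gives (5) with remainders $O(\varepsilon y^{-3/2}+\varepsilon^2y^{-1/2})$. Their integral over $y\le T/\varepsilon$ is $O(\varepsilon)$.

The averaged equation for $\ell$ is closed and has Lipschitz constant $O(\varepsilon)$. Gronwall's inequality gives the error $O(\varepsilon+r^{-3/2})$ in $\ell$, which also keeps the amplitude below $2\alpha_+$. Integrating the phase equation multiplies this error by $O(\log r)$. Finally, on $[1,r_1]$ the quantities $\log\alpha(y)$ and $\psi(y)-\frac34\alpha(y)^2\log y$ change by $O(\varepsilon)$. ∎

## 4. The deformed bifurcation boundary

The passage near the saddle is controlled by the following lemma.

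**Lemma 2.**

(i) Let $M\ge1$ and $x_0\ge CM^2$. Suppose that $(v')^2\le M+xv^2$ on $[x_0,x_0+1]$ and that $\int_{x_0}^{x_0+1}v^2\le M$. Then $v(x_0)^2\le x_0/8$.

(ii) Let $X_1\ge8$ and $X\ge X_1+1$. Suppose that on $[X_1,X]$
$$
v''=xv-2v^3+p,\qquad v^2\le x/8,\qquad |p|\le\mu e^{(x-X_1)/2}.
$$
Then the unperturbed equation has a decaying solution $U$ with $U(X_1)=v(X_1)$ and
$$
|U'(X_1)-v'(X_1)|\lesssim X_1\big(\mu+\sqrt X e^{X_1-X}\big).
$$

*Proof.* (i) Wherever $v^2\le x_0/8$ we have $|v'|\lesssim x_0$. If $v(x_0)^2>x_0/8$, then $v^2\ge x_0/32$ on an interval of length $c/\sqrt{x_0}$. This gives $\int v^2\gtrsim\sqrt{x_0}$, a contradiction.

(ii) The functions $0$ and $v(X_1)e^{X_1-x}$ are an ordered pair of sub- and supersolutions, so a solution $U$ lies between them. The difference $d=v-U$ satisfies $d''=qd+p$ with $2\le x/4\le q\le x$. The maximum principle gives
$$
|d|\le\mu e^{(x-X_1)/2}+\sqrt X e^{x-X}.
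$$
The resulting bounds for $d$ and $d''$ on $[X_1,X_1+1]$ give the bound for $d'(X_1)$. ∎

*Proof of Theorem 1.* If $r<r_1$, condition (6) cannot hold for large $C$. Otherwise let $z$ be the point reached at $x=-r_1$. By Lemma 1 and (6), $\sin(\tilde\phi-\Phi(\tilde\alpha))$ has the sign of $\sin\Theta$. Moreover, the distance from $z$ to the unperturbed boundary exceeds $C'\varepsilon$, where $C'$ grows with $C$.

Put $X=2\log(1/\varepsilon)$. Solve (1) from $z$ with $\varepsilon$ replaced by any $\varepsilon'\in[0,\varepsilon]$. We have
$$
E'=-\tfrac12u^2-\varepsilon'u'f .
$$
While $E$ is bounded above, $|u|+|u'|\lesssim1+|x|$, so the last term contributes $o(1)$ on $[-r_1,X]$. Hence the solution exists there, and $E\le E(-r_1)+1$.

Suppose that $E(X)\ge0$. Then $\int_{-r_1}^Xu^2\lesssim1$. Lemma 2(i) gives $u^2\le x/8$ on $[X_1,X-1]$ for a fixed $X_1$. Lemma 2(ii), with $\mu=O(\varepsilon)$, places the solution within $O(\varepsilon)$ of a decaying unperturbed solution at $X_1$. The same then holds at $-r_1$, contrary to the choice of $C'$.

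Thus $E(X)<0$, and in particular $u(X)\neq0$, for all $\varepsilon'\in[0,\varepsilon]$. The sign of $u(X)$ is therefore the same as for $\varepsilon'=0$, namely $\operatorname{sgn}\sin\Theta$.

Where $E\le0$ and $u\neq0$, we have $u^2\le x$ and $(u')^2\le xu^2$. Hence $|u'f|\lesssim(1+x)^Mu^2$ for some $M$. So $E'\le-u^2/4$ for $x\le\varepsilon^{-\kappa}$ with $\kappa$ small, and the solution stays in its well. ∎

## 5. The Painlevé-2 equation with dissipation

### 5.1. Shape of the boundary

*Proof of Theorem 2.* Here $E'=-\varepsilon(u')^2-u^2/2$. On bounded intervals $(u')^2+u^2\lesssim1+|E|$, so all solutions are global.

*Suppose that $E$ becomes negative.* From then on $u\ne0$, $u^2\le x$ and $(u')^2\le xu^2$. For $\varepsilon=0$, convergence to a branch follows from [9]. For $\varepsilon>0$ put $D=-E$. Then
$$
u^2\ge 2D/x,\qquad (D/x)'\ge u^4/(2x^2),
$$
so $u^2\ge c>0$. Integrating the identity
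$$
(uu'+\tfrac\varepsilon2u^2)'=(u')^2+xu^2-2u^4
$$
gives $\int^Xu^4\gtrsim X^2$ for large $X$. Hence $\int^\infty u^4x^{-2}dx=\infty$, so $D/x\to\infty$ and $u^2\to\infty$.

With $v=u'/u$, direct differentiation gives
$$
\left(E+\tfrac18x^2-\tfrac14v-\tfrac\varepsilon4\log|u|\right)'=v^2\left(\tfrac14-\varepsilon u^2\right),
$$
which is eventually non-positive. Since $|v|\le\sqrt x$, we obtain
$$
\tfrac12(u^2-x/2)^2\le E+x^2/8\lesssim\sqrt x .
$$
Thus $u\mp\sqrt{x/2}\to0$.

*Suppose that $E\ge0$ always.* Then $\int^\infty u^2<\infty$, and Lemma 2(i) gives $u^2\le x/8$ for $x\ge X_1$. The maximum principle for $w''=(t-2u^2)w$ gives $w=O(e^{-t})$. So $w$ is a recessive solution of an exponentially small perturbation of the Airy equation, and $w/\operatorname{Ai}(t)\to k$.

For bounded initial data and bounded $\varepsilon$, both $X_1$ and the decay estimate are uniform. Hence $k$ is bounded on bounded sets of such data.

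Conversely, the equation
$$
w(t)=k\operatorname{Ai}(t)-2\pi\int_t^\infty\big(\operatorname{Ai}(t)\operatorname{Bi}(y)-\operatorname{Bi}(t)\operatorname{Ai}(y)\big)e^{-\varepsilon y}w(y)^3\,dy
$$
is a contraction for large $t$ in the norm $\sup|w|/\operatorname{Ai}$. It gives exactly one solution for each $k$, analytic in $(k,\varepsilon)$, with $\partial_kw\sim\operatorname{Ai}\not\equiv0$.

The decaying solutions therefore form a proper, injective, analytic immersion of $\mathbb R$ into each section. Its complement has two components by the Jordan theorem. The two basins are open, disjoint and nonempty, and they cover this complement. So they are its components. ∎

We record two consequences.

- A decaying solution has $H\to0$, and hence $H\ge0$ throughout. Once $H<0$, the solution has no more zeros and tends to the branch with its current sign.
- Membership of a basin is an open condition in $\varepsilon$. If given data produce no decaying solution for any $\varepsilon'\in[0,\varepsilon]$, they select the same branch for $\varepsilon$ as for $0$. We call this the *continuation principle*.

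### 5.2. The averaged motion

From now on $\varepsilon\le1$, and constants are absolute unless stated otherwise. Put
$$
h=\frac Q{\lambda^2},\qquad L=1+\log\frac1h,\qquad \sigma=\frac{1+\varepsilon P}{\lambda^3}\le\delta=\frac{1+\varepsilon\lambda^2}{\lambda^3}.
$$
The action satisfies $G_H=\tau$ and $G_t=B$, where
$$
B=\int_0^\pi\frac{Hs^2(1+\varepsilon Ps^2)}{Q\Omega}\,d\vartheta
$$
is the energy loss per half-turn. From $PQ=2e^{-\varepsilon t}H$ and $P-Q=t$ we get
$$
\Omega^2\asymp\lambda^2(s^2+h),\qquad \tau\asymp L/\lambda,\qquad G\asymp e^{\varepsilon t}P\lambda,\qquad B/H\asymp\sigma/h, \tag{14}
$$
$$
d\log P=\frac{Q\,d\log H+(1-\varepsilon Q)\,dt}{\lambda^2},\qquad
d\log Q=\frac{P\,d\log H-(1+\varepsilon P)\,dt}{\lambda^2}. \tag{15}
$$
In particular,
$$
|\partial_t\log\Omega|\lesssim\lambda\sigma,\qquad 0<H\partial_H\log\Omega\le\frac{PQ}{\lambda^2\Omega^2}. \tag{16}
$$
The averaged flow $dt/dn=\tau$, $dH/dn=-B$ preserves $G$ and decreases $N$ at unit rate:
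$$
\tau N_t-BN_H=-1. \tag{17}
$$

Call the set $h\le1/4$ the *separatrix zone*. It lies in $t>0$, where $h$ decreases along both the true and the averaged motion.

Since $\lambda^3\gtrsim Ge^{-\varepsilon t}$ and $t\le t_*$, we always have $\lambda^2\gtrsim t_*$, and hence $\delta\lesssim\delta_*$. In the separatrix zone $G\asymp t^{3/2}e^{\varepsilon t}$, so there
$$
t\asymp\lambda^2\asymp t_*,\qquad e^{\varepsilon t}\asymp e^{\varepsilon t_*},\qquad \sigma\asymp\delta\asymp\delta_*.
$$
These relations persist if $G$ changes by a bounded factor.

**Lemma 3.** For all $H>0$ we have $|N_t|\lesssim\lambda h$ and $|HN_H|\lesssim h/\delta$.

*Proof.* In the separatrix zone write $N=\int_0^HdH'/B(y(H'),H')$, where $y(H')$ describes the level curve of $G$. All values of $B$ on this arc are comparable, so $N\asymp h/\delta$. Also
$$
\partial_ty=B(t,H)/B(y,H')\asymp1,
$$
and $|B_t|\lesssim\lambda\delta B$ by (15) and (16). Hence $|N_t|\lesssim\lambda\delta N\lesssim\lambda h$. The bound for $N_H$ follows from (17).

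Outside the zone, let $t_1$ be the time at which the level curve enters it. Then
$$
N=\int_t^{t_1}\frac{dy}{\tau}+N(t_1,H(t_1)).
$$
Vary $H$ with $t$ and $t_1$ fixed. On this arc $H\tau\asymp G$, so $\partial\log H(y)/\partial\log H\asymp1$. By (16) and (14),
$$
|H\partial_H\tau^{-1}|\lesssim P/\lambda\lesssim(Ge^{-\varepsilon y})^{1/3}.
$$
The integral therefore contributes at most
$$
C(Ge^{-\varepsilon t})^{1/3}\min(\varepsilon^{-1},t_*-t)\lesssim\lambda\min(\varepsilon^{-1},\lambda^2)\asymp1/\delta .
$$
The last term contributes $O(1/\delta_*)=O(1/\delta)$. The bound for $N_t$ follows from (17). ∎

### 5.3. One half-turn

Differentiating (8) along a solution gives the exact system
$$
\vartheta'=\Omega(1-\eta),\qquad H'=-\frac{Hs^2(1+\varepsilon Ps^2)}Q,\qquad
\eta=\frac{s\cos\vartheta\,\big(1+\varepsilon P(1+s^2)\big)}{2\lambda^2\Omega}. \tag{18}
$$
Since $\Omega\ge\lambda|s|$, we have $|\eta|\le\sigma$. We identify a zero of $w$ with the pair $z=(t,H)$ at that zero.

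**Lemma 4.** There is $c_1>0$ such that, if $\delta\le c_1h$ at a zero $z_0$, then the next zero $z_1$ exists and
$$
|N(z_1)-N(z_0)+1|+\left|\log\frac{G(z_1)}{G(z_0)}\right|\lesssim\frac{\sigma\delta L}h. \tag{19}
$$

The proof uses the standard fact from numerical integration that a consistent reversible one-step map has order at least two [12].

*Proof.* Use the coordinates $\xi=\lambda_0\delta_0(t-t_0)$ and $\upsilon=H/H_0-1$. Consider a small fixed complex polydisc $|\xi|,|\upsilon|\le c_0$. By (15), the functions $P,Q,\Omega,e^{\varepsilon t}$ are holomorphic there and vary by factors $1+O(c_0)$.

Insert a complex parameter $\zeta$ into (18):
$$
\frac{d(\xi,\upsilon)}{d\vartheta}=\frac{\zeta F}{1-\zeta\eta},\qquad
F=\left(\frac{\lambda_0\delta_0}\Omega,\ -\frac{Hs^2(1+\varepsilon Ps^2)}{H_0Q\Omega}\right).
$$
The true motion corresponds to $\zeta=1$.

Let $\|\cdot\|$ denote the integral over $[0,\pi]$ of the supremum on the polydisc. We use (14)–(16), the identity $H\partial_H\log(H/Q)=h$, and the bounds
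$$
\int_0^\pi\frac{h\,d\vartheta}{(s^2+h)^{3/2}}\lesssim1,\qquad
\int_0^\pi\frac{s^2\,d\vartheta}{(s^2+h)^{3/2}}\lesssim L .
$$
They give
$$
\begin{aligned}
\|F_1\|&\lesssim\delta L,&\qquad\|\partial_\xi F_1\|&\lesssim\sigma L,&\qquad\|\partial_\upsilon F_1\|&\lesssim\delta,\\
\|F_2\|&\lesssim\sigma/h,&\|\partial_\xi F_2\|&\lesssim\sigma/h,&\|\partial_\upsilon F_2\|&\lesssim\sigma L .
\end{aligned}
$$

Let $|\zeta|\le Z:=c_1h/\delta$, and note that $Z\ge1$. For small $c_1$ the solution stays in the polydisc and is holomorphic in $\zeta$. It satisfies $|\xi|\lesssim|\zeta|\delta L$ and $|\upsilon|\lesssim|\zeta|\sigma/h$. Substituting these bounds back into the equation and using $hL^2\lesssim1$, we find
$$
(\xi,\upsilon)(\vartheta)=\zeta\int_0^\vartheta F(0,0,\vartheta')\,d\vartheta'+O\left(|\zeta|^2\sigma\delta L/h\right). \tag{20}
$$
The same estimate, with $\vartheta=\pi$, holds for the time-$\zeta$ flow of the averaged field $m=\int_0^\pi F\,d\vartheta$.

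Let $M_\zeta=\mathrm{id}+\zeta m+\zeta^2m_2+\dots$ be the map from $\vartheta=0$ to $\vartheta=\pi$. Under $\vartheta\mapsto\pi-\vartheta$, the field $F$ is even and $\eta$ is odd. Hence $M_{-\zeta}=M_\zeta^{-1}$, which forces $m_2=\frac12(Dm)m$. This is also the second coefficient of the averaged flow.

The difference of the two maps at $z_0$ therefore has a triple zero at $\zeta=0$. By (20) on $|\zeta|=Z$ and the Schwarz lemma, its value at $\zeta=1$ is $O(\sigma\delta^2L/h^2)$.

In the coordinates $(\xi,\upsilon)$, the function $N$ has Lipschitz constant $O(h/\delta)$ by Lemma 3. The function $\log G$ has Lipschitz constant $O(1)$ by (14). This proves (19). ∎

**Reduction to zeros.** For data with $t\le0$ we have $h\ge1/2$. If $\delta$ is small, apply (20) backwards to $\vartheta=0$. The preceding zero then differs from $(\hat t,\hat H)$ by $O(\sigma\delta)$ in the coordinates $(\xi,\upsilon)$, and $\log J$ changes by $O(\delta)$. So $\Psi$ changes by $O(\delta)$.

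This error is admissible in every part of Theorem 3. We may therefore assume that the data are given at a zero. By enlarging $C$, we may also assume that $\delta_*$ is small in (a), and that $\varepsilon$ and $1/\lambda$ are small in the other two parts.

**Summation.** Consider consecutive half-turns that start outside the separatrix zone. Suppose that $\lambda\gtrsim\lambda_m$ on them, and that $G$ stays within a factor $2$ of its initial value $G_0$. Each lasts a time $\asymp1/\lambda$. The errors (19) thus sum to at most a constant times
$$
\int\lambda\sigma\delta\,dt\lesssim\int\left(\lambda^{-5}+\varepsilon\lambda^{-3}+\varepsilon^2P\lambda^{-3}\right)dt\lesssim\lambda_m^{-3}+\varepsilon\lambda_m^{-1}. \tag{21}
$$
For the first two terms we used $\lambda^2\gtrsim|t|+\lambda_m^2$. For the third we used
$$
P\lambda^{-3}\lesssim\min(A^{-1/3},A\lambda_m^{-4}),\qquad A=G_0e^{-\varepsilon t},\qquad dt=-\frac{dA}{\varepsilon A}.
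$$
When the right side of (21) is small, the assumption on $G$ follows by induction. Note that (21) does not depend on the number of half-turns.

### 5.4. Large action: proof of (a)

Put $\Lambda=\log(1/\delta_*)$. Outside the separatrix zone, (21) with $\lambda_m=\sqrt{t_*}$ gives a total error $O(\delta_*)$.

Inside the zone, apply Lemma 4 as long as $\delta\le c_1h$. By (20), each step lowers $H$ by an amount $\asymp B$. So the $j$-th of these zeros, counted from the end, has $h\gtrsim j\delta_*$. The errors sum to
$$
O\Big(\sum_{j\lesssim1/\delta_*}\delta_*\Lambda/j\Big)=O(\delta_*\Lambda^2).
$$
This again keeps $G$ within a factor $2$ of $G_0$. We arrive at a zero with $h\asymp\delta$.

It remains to treat a bounded number of half-turns. At a zero put
$$
B_0=B(t,0)=e^{\varepsilon t}\left(t^{1/2}+\tfrac23\varepsilon t^{3/2}\right),\qquad n=H/B_0,
$$
and suppose that $2\delta\le n\lesssim1$.

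As long as either $H\ge\delta B_0$, or $H>0$ and $\delta\le\vartheta\le\pi-\delta$, we have $\Omega\gtrsim\lambda(s+\delta)$. During this time $t$ changes by $O(\Lambda/\lambda)$, so $P$ and $e^{\varepsilon t}$ change by factors $1+O(\delta\Lambda)$. Since $h\lesssim\delta$, we also have
$$
\int\left|\frac{s^2}\Omega-\frac s{\sqrt P}\right|d\vartheta\lesssim\frac{\delta\Lambda}\lambda .
$$
By (18), the energy lost up to the angle $\vartheta$ is therefore $B_0\,(b(\vartheta)+O(\delta\Lambda))$. Here $b$ increases from $0$ to $1$, and $b(\pi-\delta)=1-O(\delta^2)$. The loss on $[0,\delta]$ is only $O(\delta^2B_0)$. We obtain two cases.

- If $n>1+C\delta\Lambda$, then $H\ge\delta B_0$ throughout. The next zero exists, and its value of $n$ is $n-1+O(\delta\Lambda)$.
- If $n<1-C\delta\Lambda$, then $H$ becomes negative before $\vartheta=\pi-\delta$, and there are no more zeros.

On the remaining arc of the averaged motion, $t$ changes by $\int_0^H\tau\,dH'/B=O(\Lambda/\lambda)$. The same estimates therefore give $N=n+O(\delta\Lambda)$.

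Suppose that the initial value of $N$ is farther than $C\delta_*\Lambda^2$ from every integer. Then one of the two cases applies at each remaining step, and the solution has exactly $\lfloor N\rfloor$ further zeros. Its final sign is $\varkappa\operatorname{sgn}\sin\pi N$. Since $\rho(J)=O(1/J)=O(\delta_*)$, this proves (a). ∎

### 5.5. Bounded action: proof of (b)

Let $\omega(A,y)=\pi/\tau$ be the frequency of the undamped frozen equation with $G=A$ at time $y$. Extend it by zero below the separatrix. It increases with $A$ by (16), and
$$
\pi N=\int_t^\infty\omega(Ge^{-\varepsilon y},y)\,dy. \tag{22}
$$
Suppose that $t\le0$, $Y\ge\max(1,|t|,t_*)$ and $\varepsilon Y\le1$. By monotonicity, $N$ lies between its undamped values at the actions $Ge^{\pm C\varepsilon Y}$. Lemma 3 then gives, at fixed $t$ and $G$,
$$
N-N|_{\varepsilon=0}=O(\varepsilon Y^{5/2}). \tag{23}
$$

For $\varepsilon=0$ the function $N$ is explicit. In terms of complete elliptic integrals of modulus $\sqrt P/\lambda$,
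$$
\tau=2\mathsf K/\lambda,\qquad B=\lambda(\mathsf E-h\mathsf K).
$$
The change $t\mapsto-t$ replaces the modulus by the complementary one. Legendre's relation, as in the classical elliptic asymptotics of Painlevé functions, gives
$$
\tau(t,H)B(-t,H)+B(t,H)\tau(-t,H)=\pi .
$$
So $G(-t,H)/\pi$ satisfies (17) and vanishes at $H=0$, $t>0$. Hence $\pi N(t,H)=G(-t,H)$.

In the rest of this subsection constants may depend on $J_0$. Take a zero with $J\le J_0$. If $t<-1/\varepsilon$, move to the first zero with $t\ge-1/\varepsilon$. By (21), this changes $\varkappa\sin\Psi$ and $\log J$ by $O(\varepsilon^{3/2})$.

We may thus assume that $\varepsilon|t|\le1$. With $r=-x$, relations (9) and (14) give
$$
\lambda^2\asymp r,\qquad H=J|t|^{1/2}\big(1+O(r^{-3/2})\big).
$$

For $\varepsilon=0$, integrate in $H$ the expansion
$$
\tau(r,H)=r^{-1/2}\left(\log(8r^2/H)+O\big(Hr^{-2}\log(r^2/H)\big)\right).
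$$
This gives
$$
\pi N=G(r,H)=\tfrac23r^{3/2}+J\log(8r^{3/2}/J)+J+O(r^{-3/2}\log r).
$$

To pass to $\varepsilon>0$, split (22) at $y=-1$. By (23), the part $y\ge-1$ changes by $O(\varepsilon)$. For $y\le-1$, scaling and (9) give $\omega=|y|^{1/2}W(A|y|^{-3/2})$, where $W$ is smooth and $W(q)=1+\frac{3q}{2\pi}+O(q^2)$. So this part changes by
$$
\tfrac32J\int_1^r(e^{\varepsilon y}-1)\frac{dy}y+O(\varepsilon).
$$
Replacing $|t|$ by $r$ costs $O(\varepsilon^2\sqrt r)$. Adding $\rho(J)$, we obtain
$$
\Psi=\tfrac23r^{3/2}+\tfrac32J\int_1^r\frac{e^{\varepsilon y}}y\,dy+\Phi(\sqrt{2J})+O(\varepsilon+r^{-3/2}\log r). \tag{24}
$$
The first three terms are the damped formula of [11], with its constant of integration fixed.

For $f=u'$, the solution of (5) is $\alpha(y)^2=2Je^{\varepsilon y}(1+O(\varepsilon+r^{-3/2}))$. At a zero, $\theta\in\pi\mathbb Z$ and $\cos\theta=-\varkappa$. Lemma 1 and (24) therefore give
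$$
\sin(\tilde\phi-\Phi(\tilde\alpha))=\varkappa\sin\Psi+O\big((\varepsilon+r^{-3/2})\log r\big). \tag{25}
$$

Suppose that the point reached at $x=-r_1$ gives a decaying solution for some $\varepsilon'\in[0,\varepsilon]$. By §5.1 its parameter $k$ is bounded, and the point has norm $\asymp|k|$. By analyticity it lies within $O(\varepsilon|k|)$ of the unperturbed boundary point with the same $k$. The Lipschitz statement of Lemma 1 then shows that the left side of (25) is $O(\varepsilon)$.

For $|\sin\Psi|>\Delta$ this is impossible. The continuation principle and the Its–Kapaev theorem now prove (b). ∎

### 5.6. Intermediate action: the uniform bound

*The undamped case.* Let $\varepsilon=0$, and take a zero with $t\le1$ and $\lambda$ large. Follow the solution backwards. By (21), $\varkappa\sin\Psi$ changes by $O(\lambda^{-3})$ along the earlier zeros, and $J$ stays bounded. By (25), $\varkappa\sin\Psi$ tends to $\sin(\phi-\Phi(\alpha))$ along them. Writing $\Psi_0$ for $\Psi$ at $\varepsilon=0$, we get
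$$
\varkappa\sin\Psi_0=\sin(\phi-\Phi(\alpha))+O(\lambda^{-3}), \tag{26}
$$
with an absolute constant. This settles the case $\varepsilon=0$.

*Reduction.* Let $\varepsilon>0$ and $R=\varepsilon^{-\gamma_0}$. Below, $R^C$ denotes a power whose exponent does not depend on $\gamma_0$. We take $\gamma_0$ so small that $\varepsilon R^C\le\sqrt\varepsilon$ for each of these powers.

Part (b) covers $J\le J_0$, and part (a) covers $t_*\ge R$. So let $J>J_0$ and $t_*<R$, where the absolute constant $J_0$ is chosen below.

By (21), at a cost $O(R^{-3/2}+\varepsilon)$ we may move to a zero $z$ with $-R\le t\le0$. There $\lambda^2\lesssim R$ by (14). At fixed $(t,H)$, setting $\varepsilon=0$ changes $\log G$ by $O(\varepsilon R)$. Hence (23) and Lemma 3 give
$$
\Psi(z)=\Psi_0(z)+O(\varepsilon R^C).
$$

By (26) and the continuation principle, it remains to prove the following.

**Claim.** If the solution $w$ of (7) from $z$ decays for some parameter $\varepsilon'\in[0,\varepsilon]$, then $|\sin\Psi_0(z)|\lesssim\lambda^{-3}+\varepsilon R^C$.

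*Comparison in the tail.* Fix a large constant $H_1$, and then a large $X_1$ for which Lemma 2(i) applies with $M=2H_1$. For $t\le0$ we have $H\asymp G\lambda$. By (21), we can therefore choose $J_0$ so that $H>H_1$ at $z$ and for as long as $t\le-X_1$.

Define $t_2\ge-X_1$ by $H(t_2)=H_1$. We have $H(z)\lesssim R^2$ and $\int w^2\le2H(z)$. Lemma 2(i) gives $w^2\le t/8$ for $t\ge CR^4$, and from there $w$ decays exponentially. Hence $t_2\le R^C$.

Put $t_3=\max(t_2,X_1)$. Since $\int_{t_2}^\infty w^2\le2H_1$, Lemma 2(i) gives $w^2\le t/8$ for $t\ge t_3$. Apply Lemma 2(ii) with $p=2(1-e^{-\varepsilon't})w^3$ and $X\to\infty$. It yields a decaying unperturbed solution $U$ whose data at $t_3$ are within $O(\varepsilon R^C)$ of those of $w$.

The interval $[t_2,t_3]$ is either a point or a subset of $[-X_1,X_1]$, so the same estimate holds at $t_2$. At that time $P$, $Q$ and $\vartheta'$ lie between $R^{-C}$ and $R^C$. We may therefore match the angles $\vartheta$ of $U$ and $w$ with an error $O(\varepsilon R^C)$ in $(t,\log H)$.

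*Comparison back to $z$.* Use $\vartheta$ as the independent variable. On the range considered, $H\ge H_1/2$ and $\varepsilon\lambda^2\le1$, so $\lambda$ is large and $|\eta|\le1/2$.

Let $(V_1,V_2)=d(t,\log H)/d\vartheta$. By (15) and (18),
$$
|H\partial_HV_i|+\lambda^2|\partial_tV_i|\lesssim|V_i|,\qquad |\partial_{\varepsilon'}V_i|\lesssim R^C|V_i| .
$$
Put $V=\lambda^{-2}V_1+|V_2|$ along $w$. Then also $|d\log\lambda/d\vartheta|\lesssim V$.

Measure the difference between $w$ and $U$ by
$$
\mathcal D=\lambda^{-2}|t_w-t_U|+|\log(H_w/H_U)|.
$$
While $\mathcal D$ is small, $|d\mathcal D/d\vartheta|\lesssim V(\mathcal D+\varepsilon R^C)$. Since $H$ is monotone and $\lambda^2\ge\max(1,|t|)$,
$$
\int V\,d\vartheta=\int\frac{dt}{\lambda^2}+\log\frac{H(z)}{H_1}\lesssim\log R .
$$
Gronwall's inequality thus loses only a power of $R$, and $\mathcal D\lesssim\varepsilon R^C$ throughout.

So $U$ has a zero within $O(\varepsilon R^C)$ of $z$ in the coordinates $(t,\log H)$. Apply (26) to the decaying solution $U$, and use Lemma 3 to return to $z$. This proves the claim, and with it Theorem 3. ∎

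### 5.7. The outer turns of the spiral

Fix $0<\varepsilon\le1$ and consider the half-axis $u=0$, $u'>0$ of the section $t=0$. There $\lambda=\sqrt{2u'}$ and $\tau=2\mathsf K_0/\lambda$, where $\mathsf K_0=\mathsf K(1/\sqrt2)$.

For $y\ge0$ we have $\omega(A,y)\lesssim A^{1/3}$. By scaling, $\omega(Ge^{-\varepsilon y},y)/\omega(G,0)\to e^{-\varepsilon y/3}$ as $G\to\infty$. Dominated convergence in (22) gives $N\sim3\lambda/(2\mathsf K_0\varepsilon)$.

By Theorem 3(a), far from the origin the boundary meets the half-axis only where $N=n+o(1)$ for an integer $n$. It does so for every large $n$, because the selected branch changes there. These intersections lie at
$$
u'\sim\tfrac29\mathsf K_0^2\,\varepsilon^2n^2,\qquad n\to\infty .
$$
For $\varepsilon=0$ we have $\pi N=G(0,H)$, which gives $u'\asymp n^{2/3}$. Thus arbitrarily weak dissipation changes the growth exponent of the spiral from $2/3$ to $2$.

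## 6. Non-linear perturbations

For $f=u(u')^2$ we have $g=\alpha^2\sin\theta\cos^2\theta$. Hence $\langle g\cos\theta\rangle=0$ and $\langle g\sin\theta\rangle=\alpha^2/8$. By Theorem 1, the data with $\alpha_-\le\alpha\le\alpha_+$ that are not captured satisfy
$$
\theta=\tfrac23r^{3/2}+\tfrac34\alpha^2\log r+\tfrac18\varepsilon\alpha^2r+\Phi(\alpha)+O\big((\varepsilon+r^{-3/2})\log r\big)\pmod\pi .
$$
The corresponding coefficient in [11] is $\alpha^3/8$, because the phase equation there lacks a factor $1/\alpha$. The two expressions agree at $\alpha=1$. For other amplitudes they differ by a quantity of order one when $r\asymp1/\varepsilon$.

For $f=u^2u'$ we have $\langle g\cos\theta\rangle=-\alpha^2/(8\sqrt y)$ and $\langle g\sin\theta\rangle=0$. Equations (5) give
$$
\alpha(y)^{-2}=\alpha(r)^{-2}+\tfrac\varepsilon2\left(\sqrt r-\sqrt y\right).
$$
For $r\asymp1/\varepsilon$ the amplitude changes by a quantity of order $\sqrt\varepsilon$, which exceeds the error in (6). This effect is lost if the averages are replaced by their limits as $x\to-\infty$.

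## 7. Conclusion

For the dissipative Painlevé-2 equation, the bifurcation boundary is one analytic curve. Formula (12) locates it and determines the selected branch for all amplitudes and on all sections $t\le0$, up to the error stated in Theorem 3. It reduces to the modulated Its–Kapaev spiral for bounded action, and to a count of half-turns before the separatrix for large action. We have not computed the exponent $\gamma$.

For polynomial perturbations, the corrected modulation equations (5) determine the well of capture with error $O((\varepsilon+r^{-3/2})\log r)$. That result is restricted to bounded amplitudes and to $r\le T/\varepsilon$.
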